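\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Cop}{\mathscr{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\Hq}{\mathcal{H}_q}
\newcommand{\HHp}{\mathbb{H}_p}
\newcommand{\HHq}{\mathbb{H}_q}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}

\title{A Short Proof of the Convergence Rate for Anisotropic\\
Covariance Estimation on the Sphere}
\author{Claude}
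\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caponera, Fageot, Simeoni and Panaretos estimated the covariance of a spherical
random field by Tikhonov regularization, using noisy samples of $n$ replicates at
random locations. They obtained the uniform rate $(\log n/(nr))^{p/(p+1)}+n^{-1}$
for the squared $L^2$ error, where $p>2$ is a Sobolev order and $r$ is the harmonic
mean of the numbers of samples per replicate. We give a short and elementary proof of
this theorem. Conditionally on the fields, the measurements are independent, and a
single variance bound controls both the design and the noise. The normal equation then
bounds the error of the estimator by that of the sample moment of the fully observed
fields, plus explicit terms. The argument holds for all $p>1$, and requires neither
smooth realizations nor a fourth moment of the noise. It also gives the rates for the
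mean and for the autocovariances of a stationary sequence of fields.
\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62G08; secondary 62M.\\
\textbf{Keywords:} functional data analysis, oracle inequality, sparse sampling,
spherical random field, Tikhonov regularization.

\section{Introduction}

In functional data analysis (FDA) the sampling units are functions, but often only a
few noisy values of each function are recorded. For global data, such as ocean
temperatures, the domain is the sphere $\Sph$ and the observations take the form
\begin{equation}\label{eq:model}
W_{ij}=X_i(U_{ij})+\epsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,r_i,
\end{equation}
with latent fields $X_i$, random locations $U_{ij}$ and errors $\epsilon_{ij}$.
Caponera, Fageot, Simeoni and Panaretos \cite{CFSP} estimate the covariance of the
fields, with no isotropy assumption, by penalized regression of the products
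$W_{ij}W_{ij'}$ on the pairs of locations. Their main theorem
\cite[Section~5.2]{CFSP} is a uniform rate of convergence that covers sparse and dense
sampling at once. Our purpose is to prove that theorem in a simpler way.

\paragraph{Related Work in FDA.}
On an interval, model \eqref{eq:model} has been studied with local polynomials
\cite{YMW,LH,ZW} and with reproducing kernel penalties \cite{CY10,CY11}; see
\cite{WWZ} for multidimensional domains. The only proof of the spherical theorem that
we know is the original one, which follows the approach of \cite{CY10,CY11}. It
compares the estimator with a population minimizer and with a linearized estimator.
Variances are computed conditionally on the locations, by listing the coincidence
patterns of four indices. The linearization error is then absorbed using a scale of
intermediate norms, and this step needs $p>2$.

Among later works, the closest is that of Gupta and Sriperumbudur \cite{GS}, who treat
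general spectral regularization for independent curves on a compact subset of the line.
They already dispense with smooth paths, and they improve the logarithmic factor when
the sampling frequency grows, which we do not attempt. Their analysis assumes
kurtosis-type bounds and estimates the mean on a separate sample. Terada and Yara
\cite{TY} prove an oracle inequality for general least squares covariance estimators.
They combine a conditioning argument with a Talagrand inequality for $U$-statistics and
localization, under sub-Gaussian tails and with additional logarithmic factors. Yan and
Yao \cite{YY} find the minimax rate beyond tensor product classes, using a sieve
estimator.

\paragraph{Related Work on Ridge Regression.}
The individual tools used below are classical. Measuring the error in the regularized
norm, and comparing the empirical and population Gram operators through the effective
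dimension, are standard in ridge regression \cite{CDV,HKZ}. Lemma~\ref{lem:overlap} is
a crude form of Hoeffding's variance calculation for $U$-statistics \cite{Hoe,Blom}.
Lemma~\ref{lem:N} is a known eigenvalue count \cite{Lin}, which we reprove.

\paragraph{Contributions.}
Our contribution is an arrangement of these tools that leaves very little to compute.
\begin{itemize}
\item \emph{A short proof.} We condition on the fields instead of the locations. Two
products of measurements are then independent unless they share a measurement, and all
overlapping cases can be given the same bound. This is sharp enough because the
regularized feature vector has constant length on the sphere. One use of the normal
equation finishes the argument. No auxiliary estimator, intermediate norm, case analysis
or exponential inequality is needed.
\item \emph{Weaker assumptions.} The rate of \cite{CFSP} is obtained for the same
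estimator and tuning, for all $p>1$, for fields with a fourth moment in $L^2$ only, and
for noise with finite variance.
\item \emph{Serial dependence.} The basic inequality (Proposition~\ref{prop:oracle})
allows any dependence between the fields. The time series results of \cite{CFSP} thus
reduce to a variance bound for fully observed data.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:background} fixes the function spaces and Section~\ref{sec:model}
defines the estimators. The basic inequality is stated in Section~\ref{sec:oracle}, the
rates in Section~\ref{sec:asymptotic}, and the time series version in
Section~\ref{sec:serial}. Section~\ref{sec:proofs} contains the proofs; that of the main
theorem is complete at the end of Section~\ref{sec:proofs-asymptotic}.

\section{Mathematical Background}\label{sec:background}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
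$L^2((\Sph)^k)$, $k\in\{1,2\}$, under the uniform \emph{probability} measure. The norm
and inner product of the space of square-summable sequences are $|\cdot|$ and a dot.

\subsection{Sobolev Spaces and Admissible Operators}

Let $\{Y_{\ell,m}:\ell\ge0,\ |m|\le\ell\}$ be an orthonormal basis of real spherical
harmonics. We shall use the addition formula \cite[Chapter~3]{MP} in the form
\begin{equation}\label{eq:addition}
\sum_{m=-\ell}^{\ell}Y_{\ell,m}(u)^2=2\ell+1,\qquad u\in\Sph .
\end{equation}
The Sobolev space $\Hp$ has squared norm
$\sum_{\ell,m}(1+\ell(\ell+1))^p\langle g,Y_{\ell,m}\rangle^2$, and
$\HHp=\Hp\otimes\Hp$. Throughout, $p>1$ and $\D$ is an \emph{admissible operator} of
order $p$ in the sense of \cite{CFSP}. This means that
$\D Y_{\ell,m}=D_\ell Y_{\ell,m}$ with real $D_\ell$ satisfying
$c_1(1+\ell)^p\le|D_\ell|\le c_2(1+\ell)^p$, for some $c_1,c_2>0$.

List the harmonics as $e_1,e_2,\dots$ by nondecreasing degree, and put
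$\lambda_a=D_\ell^2$ if $e_a$ has degree $\ell$. In that case $a\le(\ell+1)^2$, so
\begin{equation}\label{eq:eigen}
\lambda_a\ge c_1^2\,a^p,\qquad a=1,2,\dots
\end{equation}
To treat $k=1$ and $k=2$ together, let $H=\Hp$ if $k=1$ and $H=\HHp$ if $k=2$. When
$k=2$, the index is a pair $a=(a_1,a_2)$, with $e_a=e_{a_1}\otimes e_{a_2}$ and
$\lambda_a=\lambda_{a_1}\lambda_{a_2}$. The inner product
$\langle f,g\rangle_\D=\sum_a\lambda_a\langle f,e_a\rangle\langle g,e_a\rangle$ defines
an equivalent norm on $H$, namely $\|g\|_\D=\|\D g\|$ or $\|(\D\otimes\D)g\|$.

\subsection{Regularized Features}

For $\eta>0$, $u\in(\Sph)^k$ and $g\in H$, define the sequences
\[
\Phi(u)=\big((1+\eta\lambda_a)^{-1/2}e_a(u)\big)_a,\qquad
\theta_g=\big((1+\eta\lambda_a)^{1/2}\langle g,e_a\rangle\big)_a .
\]
Applying \eqref{eq:addition} in each variable shows that $\Phi$ has constant length:
\begin{equation}\label{eq:length}
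|\Phi(u)|^2=N_k:=\sum_a\frac1{1+\eta\lambda_a}\qquad\text{for all }u.
\end{equation}
The \emph{effective dimension} $N_k$ is finite by \eqref{eq:eigen}. By the
Cauchy--Schwarz inequality, the harmonic expansion of any $g\in H$ therefore converges
uniformly, and
\begin{equation}\label{eq:features}
g(u)=\theta_g\cdot\Phi(u),\qquad |\theta_g|^2=\|g\|^2+\eta\|g\|_\D^2 .
\end{equation}

\begin{lemma}\label{lem:N}
For $0<\eta\le1$ we have $N_1\lesssim\eta^{-1/p}$ and
$N_2\lesssim\eta^{-1/p}\log(e/\eta)$, with constants depending only on $p$ and $c_1$.
\end{lemma}

\section{Model and Estimators}\label{sec:model}

In \eqref{eq:model}, the $U_{ij}$ are i.i.d.\ uniform on $\Sph$, and the
$\epsilon_{ij}$ are i.i.d.\ with mean zero and variance $\sigma^2<\infty$. The fields
have square-integrable realizations and are jointly measurable with respect to a
$\sigma$-field $\X$ and the Borel sets of $\Sph$. The locations, the errors and $\X$
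are independent. The numbers $r_i\ge2$ are deterministic and may depend on $n$, and
their harmonic mean is
\[
r=\Big(\frac1n\sum_{i=1}^n\frac1{r_i}\Big)^{-1}.
\]
When the fields are distributed as $X$, we set $\mu=\E X$, $R=\E[X\otimes X]$ and
$C=R-\mu\otimes\mu$. The estimators of \cite{CFSP} are
\begin{align}
\mu_\eta&=\argmin_{g\in\Hp}\ \sum_{i=1}^n\frac1{nr_i}\sum_{j=1}^{r_i}
\big(W_{ij}-g(U_{ij})\big)^2+\eta\|g\|_\D^2,\label{eq:mu}\\
R_\eta&=\argmin_{g\in\HHp}\ \sum_{i=1}^n\frac1{nr_i(r_i-1)}\sum_{j\ne j'}
\big(W_{ij}W_{ij'}-g(U_{ij},U_{ij'})\big)^2+\eta\|g\|_\D^2,\label{eq:R}
\end{align}
and $C_\eta=R_\eta-\mu_\eta\otimes\mu_\eta$. Each criterion is continuous, by
\eqref{eq:features}, and strongly convex, so it has a unique minimizer.

\begin{remark}
Norms in \cite{CFSP} are taken with respect to surface measure, and the sums of squares
carry a factor $(4\pi)^k$. Dividing by this factor gives \eqref{eq:mu} and \eqref{eq:R}
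with the same $\eta$. Our normalization thus changes only the constants in the
statements below.
\end{remark}

\section{An Oracle Inequality for Mean and Covariance Estimation}\label{sec:oracle}

Call $s=(i,j)$ a \emph{site}. A \emph{design of order $k$} is a finite family of
$k$-tuples $\alpha$ of distinct sites, with deterministic weights $w_\alpha\ge0$ that
sum to one. For a single site $\alpha=(i,j)$, put
$(U_\alpha,Z_\alpha,X_\alpha)=(U_{ij},W_{ij},X_i)$. For a pair
$\alpha=((i,j),(i',j'))$, put
\[
U_\alpha=(U_{ij},U_{i'j'}),\qquad Z_\alpha=W_{ij}W_{i'j'},\qquad
X_\alpha=X_i\otimes X_{i'} .
\]
To a design we attach
\begin{gather*}
\hat f=\argmin_{g\in H}\ \sum_\alpha w_\alpha\big(Z_\alpha-g(U_\alpha)\big)^2
+\eta\|g\|_\D^2,\\
\bar f=\sum_\alpha w_\alpha X_\alpha,\qquad
\delta=\sum_s\Big(\sum_{\alpha\ni s}w_\alpha\Big)^2 .
\end{gather*}
Both \eqref{eq:mu} and \eqref{eq:R} have the form $\hat f$. The function $\bar f$ is
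the sample moment that one would use if the fields were fully observed. We call
$\sum_{\alpha\ni s}w_\alpha$ the \emph{load} of the site $s$.

\begin{proposition}\label{prop:oracle}
Consider a design of order $k$, and fields with $\E\|X_i\|^{2k}<\infty$ and arbitrary
joint law. Let $f\in H$ and $v=\max_\alpha\E(Z_\alpha-f(U_\alpha))^2$. For all
$\eta,x>0$,
\begin{equation}\label{eq:oracle}
\Prob\big(\|\hat f-f\|^2>x\big)\le4\delta N_k^2
+\frac8x\Big(\E\|\bar f-f\|^2+\eta\|f\|_\D^2+\delta N_kv\Big).
\end{equation}
\end{proposition}

The three terms in parentheses are the error under full observation, the bias due to
the penalty, and the variance due to discrete noisy sampling.

\section{Asymptotic Theory}\label{sec:asymptotic}

In this section $X_1,\dots,X_n$ are independent copies of $X$.

\begin{definition}
Fix positive constants $M,L,K_1,K_2$. The class $\Pi_1(p)$ consists of the laws
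$\Prob_X$ with $\E\|X\|^2\le M$ and $\|\mu\|_{\Hp}^2\le K_2$. The class $\Pi_2(p)$
consists of the laws with
\[
\E\|X\|^4\le L,\qquad\|R\|_{\HHp}^2\le K_1,\qquad\|\mu\|_{\Hp}^2\le K_2 .
\]
\end{definition}

The classes $\Pi_1(p,q)$ and $\Pi_2(p,q)$ of \cite{CFSP}, where $p>2$ and $1<q\le p$,
are defined in the same way with $\|X\|_{\Hq}$ in place of $\|X\|$. As
$\|X\|\le\|X\|_{\Hq}$, they are contained in $\Pi_1(p)$ and $\Pi_2(p)$. Hence the next
two theorems contain those of \cite[Sections~5.1 and~5.2]{CFSP}.

\subsection{Mean Estimation}

\begin{theorem}\label{th:mean}
Let $p>1$ and $\eta\asymp(nr)^{-p/(p+1)}$. Then
\[
\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{\Prob_X\in\Pi_1(p)}
\Prob\Big(\|\mu_\eta-\mu\|^2>D\big((nr)^{-p/(p+1)}+n^{-1}\big)\Big)=0 .
\]
\end{theorem}

\subsection{Covariance Estimation}

The following is the main theorem.

\begin{theorem}\label{th:cov}
Let $p>1$ and $\eta\asymp(nr/\log n)^{-p/(p+1)}$. Then
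\[
\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{\Prob_X\in\Pi_2(p)}
\Prob\bigg(\|C_\eta-C\|^2>D\bigg(\Big(\frac{\log n}{nr}\Big)^{p/(p+1)}
+\frac1n\bigg)\bigg)=0 .
\]
\end{theorem}

\begin{remark}
The $r_i$ need not be comparable to one another, and $r$ may grow at any speed. The
assumption $\E\epsilon_{11}^4<\infty$ of \cite{CFSP} is not needed. The range $p>1$ is
exactly the one in which point evaluations are continuous on $\HHp$.
\end{remark}

\section{Extension to Serially Dependent Fields}\label{sec:serial}

Now let $(X_t)_{t\in\mathbb Z}$ be strictly stationary, with mean $\mu$, and put
$R_h=\E[X_h\otimes X_0]$ and $C_h=R_h-\mu\otimes\mu$. Negative lags are obtained by
exchanging the two arguments, so we fix $h\ge0$. Let $R_{0;\eta}=R_\eta$. For $h\ge1$,
let $R_{h;\eta}$ be the estimator $\hat f$ for the design
\begin{equation}\label{eq:lagdesign}
\alpha=\big((t+h,j),(t,j')\big),\qquad w_\alpha=\frac1{(n-h)r_{t+h}r_t},
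\end{equation}
where $1\le t\le n-h$, $j\le r_{t+h}$ and $j'\le r_t$. For equal $r_t$, which is the
case treated in the proofs of \cite{CFSP}, this is the estimator of
\cite[Section~7]{CFSP}. Finally, set
\[
C_{h;\eta}=R_{h;\eta}-\mu_\eta\otimes\mu_\eta,\qquad
\bar\mu=\frac1n\sum_{t=1}^nX_t,\qquad
\bar R_h=\frac1{n-h}\sum_{t=1}^{n-h}X_{t+h}\otimes X_t .
\]

\begin{theorem}\label{th:serial}
Let $p>1$ and $M'>0$.
\begin{enumerate}
\item[(i)] Theorem~\ref{th:mean} holds with the supremum taken over the stationary
sequences such that $\Prob_{X_0}\in\Pi_1(p)$ and $\E\|\bar\mu-\mu\|^2\le M'/n$ for all
$n$.
\item[(ii)] Theorem~\ref{th:cov} holds for $C_{h;\eta}-C_h$, with the supremum taken
over the sequences in (i) that also satisfy $\E\|X_0\|^4\le L$,
$\|R_h\|_{\HHp}^2\le K_1$ and $\E\|\bar R_h-R_h\|^2\le M'/(n-h)$ for all $n>h$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{CFSP} are expressed through cumulant operators, in the spirit
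of \cite{PT}. Suppose that the fields are $\Hq$-valued with $1<q\le p$, and write
$X_t^f=\langle X_t,f\rangle_{\Hq}$. If $\|X_0\|_{\Hq}$ has a finite second,
respectively fourth, moment, operators on $\Hq$ and $\HHq$ are defined by
\begin{align*}
\langle\Cop_tf_2,f_1\rangle_{\Hq}&=\Cov\big(X_t^{f_1},X_0^{f_2}\big),\\
\langle\Cop_{t_1,t_2,t_3}(f_3\otimes f_4),f_1\otimes f_2\rangle_{\HHq}
&=\Cum\big(X_{t_1}^{f_1},X_{t_2}^{f_2},X_{t_3}^{f_3},X_0^{f_4}\big).
\end{align*}
The class $\Pi_1^s(p,q)$ of \cite{CFSP} requires $\|\mu\|_{\Hp}^2\le K_2$ and the trace
norm bound $\sum_t\|\Cop_t\|_{\rm TR}\le M$. The class $\Pi_2^s(p,q)$ further requires
$\sup_h\|R_h\|_{\HHp}^2\le K_1$ and
$\sum_{t_1,t_2,t_3}\|\Cop_{t_1,t_2,t_3}\|_{\rm TR}\le L_1$, together with a condition
on third cumulants that we do not use.

\begin{proposition}\label{prop:cumulants}
With suitable constants, $\Pi_1^s(p,q)$ is contained in the class of
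Theorem~\ref{th:serial}(i), and $\Pi_2^s(p,q)$ is contained in that of
Theorem~\ref{th:serial}(ii) for every $h\ge0$.
\end{proposition}

\section{Proofs of Formal Statements}\label{sec:proofs}

Constants implied by $\lesssim$ may depend on $p$, $\D$, $\sigma^2$, the lag, the
constants of the class, and those in the choice of $\eta$. They never depend on $n$, on
the $r_i$, or on the particular law of the fields.

\subsection{Proofs of Section~\ref{sec:background}}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
For $y>0$ let $S(y)=\sum_{b\ge1}(1+(b/y)^p)^{-1}$. Comparison with an integral gives
$S(y)\le y\int_0^\infty(1+z^p)^{-1}dz\lesssim y$. Dropping the $1$ from each
denominator gives $S(y)\lesssim y^p$. With $T=\eta^{-1/p}\ge1$, it follows from
\eqref{eq:eigen} that $N_1\lesssim S(T)\lesssim T$ and
\[
N_2\lesssim\sum_{a\ge1}S(T/a)\lesssim\sum_{a\le T}\frac Ta
+\sum_{a>T}\Big(\frac Ta\Big)^p\lesssim T\log(eT).\qedhere
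\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:oracle}}

Given $\X$, the pairs $(U_s,W_s)$ at different sites are independent. Since the sites
within a tuple are distinct, it follows that
\begin{equation}\label{eq:conditional}
U_\alpha\text{ is uniform on }(\Sph)^k\text{ given }\X,\qquad
\E[Z_\alpha\mid\X,U_\alpha]=X_\alpha(U_\alpha).
\end{equation}

\begin{lemma}\label{lem:overlap}
For each $\alpha$, let $V_\alpha$ be a measurable function of $(U_s,W_s)_{s\in\alpha}$
with values in a separable Hilbert space, whose norm we denote by $|\cdot|$. Then
\[
\E\Big|\sum_\alpha w_\alpha\big(V_\alpha-\E[V_\alpha\mid\X]\big)\Big|^2
\le\delta\max_\alpha\E|V_\alpha|^2 ,
\]
provided the right-hand side is finite.
\end{lemma}

\begin{proof}
Expand the square. If $\alpha$ and $\beta$ share no site, their term has mean zero, by
conditional independence. Otherwise its mean is at most
$w_\alpha w_\beta\max_\gamma\E|V_\gamma|^2$, by the Cauchy--Schwarz inequality and
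because centring does not increase second moments. Finally,
\[
\sum_{\alpha,\beta\text{ sharing a site}}w_\alpha w_\beta
\le\sum_s\sum_{\alpha\ni s}\sum_{\beta\ni s}w_\alpha w_\beta=\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Let $\Delta$ and $\xi$ be the centred sums of Lemma~\ref{lem:overlap} for the choices
\[
V_\alpha=\Phi(U_\alpha)\otimes\Phi(U_\alpha)\qquad\text{and}\qquad
V_\alpha=\big(Z_\alpha-f(U_\alpha)\big)\Phi(U_\alpha),
\]
respectively, the first being viewed as a Hilbert--Schmidt operator on sequences. By
\eqref{eq:length} and the lemma,
\begin{equation}\label{eq:moments}
\E\|\Delta\|_{\rm HS}^2\le\delta N_k^2,\qquad\E|\xi|^2\le\delta N_kv .
\end{equation}
By \eqref{eq:conditional}, the two means $\E[V_\alpha\mid\X]$ are the diagonal operator
with entries $(1+\eta\lambda_a)^{-1}$ and the sequence with entries
$(1+\eta\lambda_a)^{-1/2}\langle X_\alpha-f,e_a\rangle$. So \eqref{eq:features} gives,
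almost surely and for all $g\in H$ simultaneously,
\begin{align*}
\sum_\alpha w_\alpha g(U_\alpha)^2&=\|g\|^2+\theta_g\cdot\Delta\theta_g,\\
\sum_\alpha w_\alpha\big(Z_\alpha-f(U_\alpha)\big)g(U_\alpha)
&=\langle\bar f-f,g\rangle+\theta_g\cdot\xi .
\end{align*}
Now take $g=\hat f-f$. The derivative of the criterion at $\hat f$ in the direction $g$
vanishes, that is,
\[
\sum_\alpha w_\alpha g(U_\alpha)^2+\eta\|g\|_\D^2
=\sum_\alpha w_\alpha\big(Z_\alpha-f(U_\alpha)\big)g(U_\alpha)
-\eta\langle f,g\rangle_\D .
\]
Put $B^2=\|\bar f-f\|^2+\eta\|f\|_\D^2$. Substituting the two identities, and using
\eqref{eq:features} and the Cauchy--Schwarz inequality, we get
\[
|\theta_g|^2+\theta_g\cdot\Delta\theta_g
=\theta_g\cdot\xi+\langle\bar f-f,g\rangle-\eta\langle f,g\rangle_\D
\le|\theta_g|\,\big(|\xi|+B\big).
\]
On the event $\|\Delta\|_{\rm HS}\le1/2$, the left-hand side is at least
$|\theta_g|^2/2$, and so $\|g\|^2\le|\theta_g|^2\le8(|\xi|^2+B^2)$. Therefore
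\[
\Prob\big(\|g\|^2>x\big)\le\Prob\big(\|\Delta\|_{\rm HS}>\tfrac12\big)
+\Prob\big(8(|\xi|^2+B^2)>x\big),
\]
and \eqref{eq:oracle} follows from Markov's inequality and \eqref{eq:moments}.
\end{proof}

\subsection{Proofs of Section~\ref{sec:asymptotic}}\label{sec:proofs-asymptotic}

We apply Proposition~\ref{prop:oracle} with $(k,\hat f,f)=(1,\mu_\eta,\mu)$ or
$(2,R_\eta,R)$, for laws in $\Pi_k(p)$. Note that $\Pi_2(p)\subset\Pi_1(p)$ if
$M=\sqrt L$. In both cases the site $(i,j)$ has load $k/(nr_i)$, and $\bar f$ is an
average of $n$ independent copies of $X$ or of $X\otimes X$. Hence
\[
\delta=\sum_{i=1}^nr_i\Big(\frac k{nr_i}\Big)^2=\frac{k^2}{nr},\qquad
\E\|\bar f-f\|^2\le\frac{\E\|X\|^{2k}}n\lesssim\frac1n .
\]
Also $\|f\|_\D\lesssim1$. Conditioning on $\X$ gives
$\E Z_\alpha^2=\E(\|X\|^2+\sigma^2)^k$, so that
$v\le2\E(\|X\|^2+\sigma^2)^k+2\|f\|^2\lesssim1$. Thus \eqref{eq:oracle} becomes
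\begin{equation}\label{eq:master}
\Prob\big(\|\hat f-f\|^2>x\big)\lesssim\frac{N_k^2}{nr}
+\frac1x\Big(\frac1n+\eta+\frac{N_k}{nr}\Big).
\end{equation}
In both theorems $\eta\to0$, so Lemma~\ref{lem:N} applies for large $n$.

\begin{proof}[Proof of Theorem~\ref{th:mean}]
Here $1/(nr)\asymp\eta^{1+1/p}$. Hence $N_1/(nr)\lesssim\eta$ and
$N_1^2/(nr)\lesssim\eta^{1-1/p}\to0$, and the claim follows from \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cov}]
Let $\rho_n=\eta+1/n$, which has the order of the claimed rate. Now
$1/(nr)\asymp\eta^{1+1/p}/\log n$, so for $k=1,2$,
\[
\frac{N_k^2}{nr}\lesssim\eta^{1-1/p}\log^2(e/\eta)\to0,\qquad
\frac{N_k}{nr}\lesssim\frac{\eta\log(e/\eta)}{\log n}\lesssim\rho_n .
\]
The last step holds because $y\log(e/y)$ increases on $(0,1]$, which gives
$\eta\log(e/\eta)\le\max(\eta,1/n)\log(en)$. By \eqref{eq:master}, the two bounds
\[
\|\mu_\eta-\mu\|^2\le D\rho_n,\qquad\|R_\eta-R\|^2\le D\rho_n
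\]
hold outside an event of probability $\lesssim o(1)+1/D$, uniformly over $\Pi_2(p)$.
When they hold, and $n$ is so large that $D\rho_n\le1$,
\[
\|C_\eta-C\|\le\|R_\eta-R\|+\|\mu_\eta-\mu\|\big(\|\mu_\eta-\mu\|+2\|\mu\|\big)
\le\big(2+2\sqrt{K_2}\big)\sqrt{D\rho_n}.
\]
Letting $n\to\infty$ and then $D\to\infty$ completes the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:serial}}

\begin{proof}[Proof of Theorem~\ref{th:serial}]
In Section~\ref{sec:proofs-asymptotic}, independence of the fields served only to show
that $\E\|\bar f-f\|^2\lesssim1/n$, and this is now assumed. That proves (i), and (ii)
for $h=0$. For $h\ge1$ take $n\ge2h$ and $f=R_h$. In the design \eqref{eq:lagdesign} we
have $\bar f=\bar R_h$, and the site $(t,j)$ has load at most
$2/((n-h)r_t)\le4/(nr_t)$. Hence $\delta\le16/(nr)$. Moreover,
\[
\E Z_\alpha^2=\E\big[(\|X_h\|^2+\sigma^2)(\|X_0\|^2+\sigma^2)\big]
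\le\E(\|X_0\|^2+\sigma^2)^2\lesssim1 .
\]
So \eqref{eq:master} holds for $R_{h;\eta}$, and the proof of Theorem~\ref{th:cov}
applies unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cumulants}]
The norms of $\Hq$ and $\HHq$ dominate the $L^2$ norms, so we may work with them. For a
centred stationary sequence $(\zeta_t)$ in a Hilbert space, the average of $m$
consecutive terms has mean square norm at most
$m^{-1}\sum_t|\E\langle\zeta_t,\zeta_0\rangle|$.

Apply this first to $y_t=X_t-\mu$. Since $\E\langle y_t,y_0\rangle_{\Hq}=\tr\Cop_t$, we
obtain the bound $M/m$. Taking $m=1$ also gives $\E\|X_0\|^2\le M+K_2$, which proves the
first claim.

Apply it next to $\zeta_t=y_{t+h}\otimes y_t-C_h$. Centred real variables with finite
fourth moments satisfy
\[
\Cov(A_1A_2,A_3A_4)=\Cum(A_1,A_2,A_3,A_4)+\E[A_1A_3]\,\E[A_2A_4]
+\E[A_1A_4]\,\E[A_2A_3].
\]
Summing this identity over coordinates in an orthonormal basis of $\Hq$ yields
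\[
\E\langle\zeta_t,\zeta_0\rangle_{\HHq}
=\tr\Cop_{t+h,t,h}+(\tr\Cop_t)^2+\tr(\Cop_{t+h}\Cop_{t-h}).
\]
The sum over $t$ of the absolute values is at most $L_1+2M^2$. Since
\[
X_{t+h}\otimes X_t-R_h=\zeta_t+y_{t+h}\otimes\mu+\mu\otimes y_t,
\]
we conclude that $\E\|\bar R_h-R_h\|^2\le3(L_1+2M^2+2K_2M)/(n-h)$. The case $h=0$,
$n=1$ of this bound controls
$\E\|X_0\|^4=\E\|X_0\otimes X_0-R_0\|^2+\|R_0\|^2$, and the second claim follows.
\end{proof}

\end{document}
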